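\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\F}{{\cal F}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Proper Time RG Equation to All Orders}

\vspace{0.8cm}
{\bf Abstract}
\end{center}

The proper time flow was proposed by de Alwis as an exact RG equation for the Wilsonian action, but it misses universal terms at two loops. We give the complete equation. It is closed on one functional of a single field. Its $L$-loop term is an explicit finite sum of heat kernel graphs, free of ultra-violet and infra-red divergences. We prove to all orders in the loop expansion that it leaves the quantum effective action unchanged, and that an explicit invertible quasi-local map turns it into the Wetterich equation. We also determine which part of every Feynman integral the uncorrected flow computes, and show that no finite number of heat kernel terms with proper times of the order of the cutoff can make it exact.

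\section{Introduction}

Wilson's renormalization group (RG) \cite{Wilson} is usually implemented in the continuum through the equation of Polchinski \cite{Polchinski} or that of Wetterich \cite{Wetterich,Morris}. Both place the cutoff in a quadratic form which is held fixed when the field is varied. A covariant cutoff must then be built from a second, background, field. The proper time flow
\begin{equation}
\Lambda\frac{d}{d\Lambda}I_\Lambda[\phi]=\hbar\,\Tr e^{-I^{(2)}_\Lambda[\phi]/\Lambda^2}\label{PT}
\end{equation}
needs no such form, since it is cut off by the Hessian of the running action itself.

Equations of this type first appeared as RG improvements of the one-loop determinant \cite{Liao,FP}. De Alwis \cite{deAlwis} argued that (\ref{PT}) is exact when $I_\Lambda$ is read as a Wilsonian action, and applied it to asymptotic safety. Bonanno, Lippoldt, Percacci and Vacca \cite{BLPV} supported this reading by constructing a formal, in general non-local, field redefinition which generates the flow (see also \cite{AH}). The equation is in current use in quantum gravity \cite{BBGS,GKRSZ}.

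There is however a difficulty at two loops. Litim and Pawlowski \cite{LP1} showed that proper time flows do not integrate to the two-loop effective action. Zappal\`a \cite{Zappala} found that (\ref{PT}) gives $0.1278$ instead of $1/6$ for the leading coefficient of the anomalous dimension in $\phi^4$ theory. This number is universal, so the discrepancy does not depend on how $I_\Lambda$ is interpreted. The standard two-loop coefficients were recovered in \cite{Zappala,GRZ} by an additional prescription, which drops part of the momentum dependence of the inner loop.

The missing terms can be traced to the field dependence of the regulator \cite{LP2,Wsimple}. The most complete treatment we know is that of Bonanno and Ferrero \cite{BF}. Their exact flow is not closed on the single-field action, because it involves derivatives with respect to an independent cutoff kernel. They evaluate the additional terms at two loops and show that these restore the coefficient $1/6$. To our knowledge no explicit closed equation valid at all orders has been given.

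In this paper we first review the proper time form of the loop expansion and locate the gap in the argument for (\ref{PT}). Then we derive the complete equation, (\ref{exact}) below, of which (\ref{PT}) is the first term. It keeps the properties sought in \cite{deAlwis}: it involves one field, it is built from the heat kernel of the full Hessian, and it is regular at the initial scale. Next we construct its equivalence with the Wetterich equation and show that infinitely many terms are unavoidable. Finally we check it against the two-loop beta functions.

Two ingredients are taken from earlier work. One is the rule that every closed cycle of a Feynman graph must have a minimum total proper time. Bakr and Zhang \cite{BZ} formulated it, with the minimum as a fixed physical parameter, and proved that it makes amplitudes finite\footnote{A lower bound on the lengths of closed curves also underlies closed string field theory \cite{Zwiebach}. Wilsonian actions defined by a proper time cutoff on individual lines are developed in \cite{Costello}.}. The other is the algebra of subgraph insertions \cite{CK,Kreimer}. What we add is the factorization (\ref{master}), which determines how the action must change when the minimum is moved, and its consequences. Throughout, ``exact'' means exact as a formal power series in $\hbar$. We make no claim about convergence.

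\section{Review and comments}\label{sec:review}

We use a condensed notation in which indices are contracted with a field independent metric and $I^{(n)}$ is the $n$th derivative of $I$. Write
\[
I[\phi]=\tfrac12\phi.K.\phi+W[\phi],
\]
where $W$ is a formal series in $\hbar$, $\phi$ and any external fields, and $W^{(2)}$ vanishes when all of these do. Additive constants which depend on no field will be dropped.

We work in two settings. In the first there are finitely many variables, as on a lattice, and $K$ is a positive matrix. The loop expansion of the functional integral then exists term by term. In the second, space is $\mathbb{R}^d$, $K=-\partial^2+m^2$, and $I$ is {\it quasi-local}. By this we mean that its vertex functions are translation invariant, entire in the momenta, and polynomially bounded when the imaginary parts of the momenta are bounded. We need $m^2>0$ only where a proper time is integrated up to infinity.

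A {\it graph} $G$ will be connected and one-particle irreducible (1PI), so that each line lies on a cycle. Cycles have no repeated vertices, and may consist of one or two lines. Let $G$ have $n_G$ vertices, $E\geq1$ lines and $L=E-n_G+1$ loops. Give each line $e$ a length (proper time) $a_e>0$. Let $A_G^K(a;W)$ be the amplitude with $e^{-a_eK}$ on the lines and derivatives of $W$ at the vertices. A {\it weight} is a measurable function $w(G,a)$, invariant under isomorphisms and bounded for each $G$. We often omit the argument $a$. Each weight defines a transformation of actions,
\begin{equation}
\F_w[I]=I+\sum_G\frac{(-1)^{n_G+1}\hbar^L}{|\Aut G|}\int d^Ea\;w(G,a)\,A^K_G(a;W).\label{F}
\end{equation}
Only finitely many graphs contribute at each order in $\hbar$ and the fields. For $w=1$ these are the usual Feynman rules, so $\F_1[S]$ is the quantum effective action of the classical action $S$.

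Suppose that $w$ is unchanged when a line is divided in two by a new vertex. The two-valent vertices can then be summed by the Duhamel expansion of $e^{-a(K+W^{(2)})}$, and (\ref{F}) becomes
\begin{equation}
\F_w[I]=I-\frac{\hbar}{2}\int\frac{da}{a}\,w(a)\,\Tr e^{-aI^{(2)}}
+{\sum_G}'\,\frac{(-1)^{n_G+1}\hbar^L}{|\Aut G|}\int d^Ea\;w(G,a)\,A_G(a;I).\label{Ffull}
\end{equation}
Here $w(a)$ is the weight of a circle of length $a$, and the prime restricts the sum to graphs whose vertices all have valence at least three. The amplitude $A_G(a;I)$ has $e^{-a_eI^{(2)}[\phi]}$ on the lines and $I^{(n)}[\phi]$ at the $n$-valent vertices. The operator $K$ has disappeared.

Let us now recall the argument of \cite{deAlwis}. The propagator and the logarithm of $I_\Lambda^{(2)}[\phi]$ are cut off to proper times between $1/\Lambda^2$ and $1/k^2$, and the resulting effective action is required to be independent of $\Lambda$. At $k=\Lambda$ this requirement gives (\ref{PT}). That is a necessary condition. It does not follow that a solution of (\ref{PT}) meets the requirement for $k<\Lambda$.

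One variable is enough to see that it does not. Put $s=1/\Lambda^2$, $M=S''>0$ and $I=S+\hbar I_1+\hbar^2I_2+\ldots$, with $I=S$ at $s=0$. Then (\ref{PT}) gives
\[
I_1''=\frac12\int_0^sda\,(S''''-aS'''^2)e^{-aM},\qquad \partial_sI_2=\frac12I_1''e^{-sM},
\]
and therefore
\begin{equation}
I_2\big|_{s=\infty}=\frac{S''''}{8M^2}-\frac{S'''^2}{16M^3}.\label{zerodim}
\end{equation}
The effective action has $1/12$ in place of $1/16$. This is the mismatch of \cite{LP1} in its simplest form. Differentiating a loop splits it into lines which can be arbitrarily short, so steps defined by a cutoff on each background propagator do not compose.

We therefore need the law by which the maps (\ref{F}) do compose. It is
\begin{equation}
\F_u\circ\F_w=\F_{u*w},\qquad (u*w)(G)=\sum_{H\subseteq G}u(G/H)\prod_cw(H_c).\label{comp}
\end{equation}
The sum is over all sets of lines $H$ whose connected components $H_c$ are 1PI, including $H=\emptyset$ and $H=G$. The graph $G/H$ is obtained by shrinking each component to a point. The other lines keep their lengths, and every weight is set to $1$ on a single point. This is the convolution of the core Hopf algebra \cite{Kreimer}, with lengths attached.

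To verify (\ref{comp}), take a graph $Q$ of $\F_u$ and substitute at each vertex $x$ a term $H_x$ of $\F_w$, which may be the single vertex $W$. By the Leibniz rule the ends of lines at $x$ are attached to the vertices of $H_x$ in all possible ways. The result is a 1PI graph $G$ with a subgraph $H$ such that $G/H=Q$, and every pair $(G,H)$ arises in this way. Loop numbers add, and the signs multiply to $(-1)^{n_G+1}$.

For the symmetry factors, consider the group generated by the automorphisms of the $H_x$ and those automorphisms of $Q$ which preserve the assignment $x\mapsto H_x$. It acts on the attachments. Its orbits are the isomorphism classes of pairs $(G,H)$, and the stabilizers are $\Aut(G,H)$. Each class thus has the factor $1/|\Aut(G,H)|$, which is also what $|\Aut G|^{-1}\sum_H$ gives it. This proves (\ref{comp}). Since $(u*w)(G)$ is $u(G)+w(G)$ plus terms involving graphs with fewer loops, every weight has an inverse, determined recursively in $L$.

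In the continuum we also need the integrals to converge. Call a weight {\it regular} if it has bounded support for each $G$, and vanishes whenever $G$ has a cycle shorter than some fixed $s_0>0$. Then
\begin{quote}
{\it for a regular weight, $\F_w$ is a bijection of the space of quasi-local actions, and all its integrals converge absolutely.}
\end{quote}
The ultra-violet part of this statement is the finiteness result of \cite{BZ}, and it has a short proof. Choose a spanning tree of minimal length. Each line outside the tree is the longest line of the cycle it closes, so it has $a_e\geq s_0/E$. Take the momenta $q_e$ of these lines as the real loop momenta. If the external momenta have bounded imaginary parts, the exponentials on the tree lines are bounded, because the $a_e$ are. The integrand is then at most a polynomial in all the momenta times $\exp(-\frac{s_0}{E}\sum q_e^2)$. The integral converges, and is entire and polynomially bounded as required.

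It remains to check that products and inverses of regular weights are regular. Boundedness of the support is clear from (\ref{comp}). A cycle shorter than $s_0$ either lies in a component of $H$, or leaves in $G/H$ a closed path which contains a cycle shorter than $s_0$. In both cases the term in (\ref{comp}) vanishes. The same argument applies inductively to the recursion for the inverse.

\section{An exact proper time RG equation}

A {\it contraction sequence} in $G$ is a list $C_1,\ldots,C_n$ of disjoint sets of lines such that $C_j$ is a cycle of $G/(C_1\cup\dots\cup C_{j-1})$. Each step removes one loop, so the sequence exhausts $G$ when $n=L$. We call it an {\it $s$-sequence} if every length $|C_j|=\sum_{e\in C_j}a_e$ is at most $s$. Define two weights with values $0$ and $1$ by
\begin{align*}
\gamma_s(G)=1\quad&\Leftrightarrow\quad\hbox{every cycle of $G$ is longer than $s$},\\
\chi_s(G)=1\quad&\Leftrightarrow\quad\hbox{some $s$-sequence exhausts $G$}.
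\end{align*}
Both are unchanged by subdivision of lines. The first is our ultra-violet cutoff. At one loop it is the usual proper time cutoff on the determinant. The second will turn out to select the graphs which have been integrated out.

The union $H$ of an $s$-sequence has 1PI components, because each $C_j$ is completed to a cycle of $G$ by lines of the earlier sets. For the same reason each $C_j$ lies in one component. Contractions in different components do not affect one another. Hence $\prod_c\chi_s(H_c)=1$ exactly when $H$ is the union of an $s$-sequence.

The main observation is the following.
\begin{quote}
{\it If $G/H$ has no cycle of length $\leq s$, then $H$ contains every $s$-sequence of $G$.}
\end{quote}
Suppose not, and let $C_j$ be the first set of the sequence which is not contained in $H$. Then $G/H$ is a further contraction of $G/(C_1\cup\dots\cup C_{j-1})$. The lines of $C_j$ outside $H$ therefore form a non-empty closed path in $G/H$ with no repeated line. This path contains a cycle of length at most $|C_j|\leq s$, which is a contradiction.

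It follows that all $s$-sequences which cannot be extended have the same union, since each union contains all the others. Call it $H_s$. It is the only subgraph $H$ for which $\gamma_s(G/H)\prod_c\chi_s(H_c)\neq0$. It also contains every cycle of $G$ of length $\leq s$. So for $0\leq s_0\leq s$ and any weight $u$, at most one term survives in (\ref{comp}), and
\begin{equation}
\big((u\gamma_s)*(\chi_s\gamma_{s_0})\big)(G)=u(G/H_s)\,\gamma_{s_0}(G).\label{master}
\end{equation}
Here juxtaposition of weights means the ordinary product.

Let $S$ be the action at the initial scale $s_0=1/\Lambda_0^2$, and let $\Gamma=\F_{\gamma_{s_0}}[S]$ be its effective action. In the continuum we take $s_0>0$. With finitely many variables we may take $s_0=0$, and then $\Gamma$ is the effective action of the ordinary integral. We define the Wilsonian action by
\begin{equation}
I_\Lambda=\F_{\chi_s\gamma_{s_0}}[S],\qquad s=1/\Lambda^2.\label{def}
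\end{equation}
Since $\chi_{s_0}\gamma_{s_0}=0$ on every graph, $I_{\Lambda_0}=S$. Since $\chi_s\to1$ for $s\to\infty$, $I_\Lambda\to\Gamma$ for $\Lambda\to0$. Putting $u=1$ in (\ref{master}) we get
\begin{equation}
\F_{\gamma_s}[I_\Lambda]=\Gamma\qquad\hbox{for all }\Lambda\leq\Lambda_0.\label{inv}
\end{equation}
Thus $I_\Lambda$, used with the cutoff $\Lambda$, reproduces every 1PI function of the original theory at all external momenta. It is the only action which does so, because (\ref{inv}) determines it order by order in $\hbar$.

Next take $u=\chi_{s'}$ with $s'=1/\Lambda'^2\geq s$. An $s$-sequence with union $H_s$ can be continued to an $s'$-sequence with union $H_{s'}$, so $\chi_{s'}(G/H_s)=\chi_{s'}(G)$. Equation (\ref{master}) then gives the finite RG step
\begin{equation}
I_{\Lambda'}=\F_{\chi_{s'}\gamma_s}[I_\Lambda].\label{step}
\end{equation}
This weight is regular and makes no reference to $S$ or $s_0$.

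To obtain the differential form, contract a shortest cycle of $G$, then a shortest cycle of the quotient, and so on. Let
\[
\ell_1(a),\ \ell_2(a),\ \ldots,\ \ell_L(a)
\]
be the successive lengths. They are piecewise linear and homogeneous in $a$, and ties occur only on a set of measure zero. They need not increase, since contracting a cycle shortens the cycles which share lines with it. If we stop just before the first $\ell_j>s$ we have an $s$-sequence which cannot be extended. Therefore
\begin{equation}
\gamma_s=\theta(\ell_1>s),\qquad\chi_s=\prod_{j=1}^L\theta(\ell_j\leq s),\label{greedy}
\end{equation}
where $\theta$ is $1$ if its argument is true and $0$ otherwise.

In (\ref{step}) put $a=\ell\hat a$ with $\ell_1(\hat a)=1$. The integral for a graph $G$ becomes
\[
\int_s^{s'}d\ell\,\ell^{E-1}\int d^E\hat a\;\delta(\ell_1(\hat a)-1)\prod_{j=2}^L\theta\big(\ell_j(\hat a)\leq s'/\ell\big)\,A_G(\ell\hat a;I_\Lambda).
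\]
Divide by $s'-s$ and let $s'$ decrease to $s$. The $\hat a$ range over a bounded set, since $\sum_e\hat a_e=\sum_j\ell_j(\hat a)$, and the estimate of section \ref{sec:review} is uniform. Dominated convergence gives the right derivative. It also shows that $I_\Lambda$ and this derivative are continuous in $s$, so the derivative is two-sided. Using (\ref{Ffull}) and $\Lambda\,d/d\Lambda=-2s\,d/ds$ we arrive at our main result,
\begin{equation}
\boxed{
\begin{aligned}
\Lambda\frac{dI_\Lambda}{d\Lambda}={}&\hbar\,\Tr e^{-I_\Lambda^{(2)}/\Lambda^2}\\
&+2{\sum_G}'\,\frac{(-1)^{n_G}\hbar^L}{|\Aut G|\,\Lambda^{2E}}\int d^Ea\;\delta(\ell_1-1)\prod_{j=2}^L\theta(\ell_j\leq1)\,A_G\Big(\frac{a}{\Lambda^2};I_\Lambda\Big).
\end{aligned}}\label{exact}
\end{equation}
The right hand side is of order $\hbar$, so the solution with a given initial action is unique, and it is (\ref{def}). Hence (\ref{exact}) is both necessary and sufficient for the cutoff independence (\ref{inv}).

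There are finitely many terms at each $L$. In each of them all cycles have proper time at least $1/\Lambda^2$, while the total proper time is at most $L/\Lambda^2$. Each term is therefore finite and quasi-local. This holds at the initial scale too, in any dimension, for massless fields and for non-renormalizable interactions.

Graphs made of two parts which share only a vertex do not contribute. The two parts contract independently, so the shortest cycle of the part not containing $C_1$ appears among the $\ell_j$, and it is longer than $\ell_1$ except on a set of measure zero. At two loops this leaves the graph with two vertices joined by three lines, for which $|\Aut G|=12$. If $a_2<a_1<a_3$ then $\ell_1=a_1+a_2$ and $\ell_2=a_3$. Summing over the six orderings and writing ${\cal K}_t=e^{-tI_\Lambda^{(2)}/\Lambda^2}$, we have
\begin{equation}
\Lambda\frac{dI_\Lambda}{d\Lambda}=\hbar\,\Tr{\cal K}_1+\frac{\hbar^2}{\Lambda^6}\int_{1/2}^1dx\int_x^1dt\;I^{(3)}_{ijk}\,{\cal K}_x^{il}\,{\cal K}_{1-x}^{jm}\,{\cal K}_t^{kn}\,I^{(3)}_{lmn}+O(\hbar^3).\label{two}
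\end{equation}
For one variable the new term adds to (\ref{zerodim})
\[
-\frac{S'''^2}{2}\int_0^\infty ds\,s^2\int_{1/2}^1dt\,(t-\tfrac12)\,e^{-(1+t)sM}=-\frac{S'''^2}{48M^3},
\]
and indeed $\frac1{16}+\frac1{48}=\frac1{12}$.

\subsection{Relation to the Wetterich equation}\label{sec:wett}

Let $\omega_s(G)=\prod_e\theta(a_e\leq s)$. This weight is not invariant under subdivision, so it is to be used in (\ref{F}). It replaces the propagator by
\[
D=\int_0^sda\,e^{-aK}=(K+R)^{-1},\qquad R=\frac{K}{e^{sK}-1}.
\]
Every line of $H_s$ has length at most $s$, so $\omega_s(G/H_s)=\omega_s(G)$. With $u=\omega_s$, (\ref{master}) gives
\begin{equation}
\Gamma^{\rm w}\equiv\F_{\omega_s\gamma_s}[I_\Lambda]=\F_{\omega_s\gamma_{s_0}}[S].\label{map}
\end{equation}
For $s_0=0$ the last expression is by definition the effective average action with regulator $R$.

We claim that it satisfies the Wetterich equation for $s_0>0$ as well, with no correction from the ultra-violet cutoff. Vary $s>s_0$, and allow $K$ to vary too, keeping $S$ fixed so that $\delta W^{(2)}=-\delta K$. The effect on the last expression in (\ref{map}) is to replace one line in all possible ways by
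\[
\Xi=e^{-sK}\delta s+\int_{a,b<s<a+b}da\,db\;e^{-aK}\delta K\,e^{-bK}=\delta D+D\,\delta K\,D=-D\,\delta R\,D .
\]
The proper time along $\Xi$ is at least $s$, so all cycles through it pass the cutoff $\gamma_{s_0}$ automatically. Removing $\Xi$ leaves a chain of 1PI pieces or single vertices, and every other cycle lies within one piece. The weight therefore factorizes, and each piece sums to $\Sigma=\Gamma^{{\rm w}(2)}-K$. Up to a constant,
\begin{equation}
\delta\Gamma^{\rm w}=\frac\hbar2\Tr\big[\Xi\,\Sigma\,(1+D\Sigma)^{-1}\big]=\frac\hbar2\Tr\big[\delta R\,(\Gamma^{{\rm w}(2)}+R)^{-1}\big],\label{wett}
\end{equation}
which proves the claim.

The weight $\omega_s\gamma_s$ requires all lines to be shorter than $s$ and all cycles to be longer than $s$. It is regular. So $\F_{\omega_s\gamma_s}$ is a bijection of quasi-local actions which carries solutions of (\ref{exact}) to solutions of (\ref{wett}). By uniqueness of the iterative solution, all quasi-local solutions of (\ref{wett}) are obtained in this way. The inverse map reconstructs a Wilsonian action from the effective average action\footnote{For the corresponding relation with Polchinski's action see \cite{Morris,MS}.}.

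\subsection{Truncations of the equation}\label{sec:trunc}

We can now say what (\ref{PT}) computes at every order. In integral form it reads $I_s=S-\frac\hbar2\int_{s_0}^s\frac{da}{a}\Tr e^{-aI_a^{(2)}}$. By the insertion argument used for (\ref{comp}), its solution is $\F_{\pi_s}[S]$ with
\[
\pi_s(G)=\sum_{H:\;G/H\ {\rm a\ cycle}}\theta(s_0<|G/H|\leq s)\prod_c\pi_{|G/H|}(H_c).
\]
Increasing sequences in the different $H_c$ merge in only one way into an increasing sequence. By induction, $\pi_s(G)$ is therefore the number of contraction sequences with $s_0<|C_1|<\dots<|C_L|\leq s$.

There is at most one such sequence. Let $C$ be any cycle of $G$, and let $C_j$ be the last set of the sequence which meets it. After the earlier sets are contracted, what is left of $C$ is a non-empty closed path inside the cycle $C_j$, so it is all of $C_j$. Then $|C|\geq|C_j|\geq|C_1|$, and $C_1$ is a shortest cycle. Repeating the argument in $G/C_1$ we find
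\begin{equation}
\pi_s=\theta(s_0<\ell_1<\ell_2<\dots<\ell_L\leq s).\label{mono}
\end{equation}
Comparing with (\ref{def}) and (\ref{greedy}), {\it the flow (\ref{PT}) counts correctly the part of each Feynman integral on which the $\ell_j$ increase, and omits the rest.} At two loops the omitted region is the one where $a_1,a_2,a_3$ are the sides of a triangle.

If each line of $G$ lies on just one cycle, nothing is omitted. Any other graph contains two vertices joined by three disjoint paths. Giving these paths lengths near $1$ and making all other lines long gives $\ell_1\approx2$ and $\ell_2\approx1$. Every such graph therefore loses an open set of proper times.

One might hope that a better choice of correction terms would make the series in (\ref{exact}) stop. Consider any equation
\begin{equation}
\Lambda\frac{dI}{d\Lambda}=\hbar\int\mu_0(da)\,\Tr e^{-aI^{(2)}/\Lambda^2}+{\sum_{G:\,L\leq L_0}}'\ \frac{\hbar^L}{\Lambda^{2E}}\int\mu_G(da)\,A_G\Big(\frac a{\Lambda^2};I\Big),\label{finite}
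\end{equation}
where the $\mu$'s are finite signed measures, supported where the total length lies in an interval $[c_1,c_2]$ with $c_1>0$. This includes (\ref{PT}) and every truncation of (\ref{exact}). We will show that {\it no equation of the form (\ref{finite}) takes every action $S$ at $\Lambda=\infty$ to its effective action at $\Lambda=0$}, even for finitely many variables.

For every $b$ there is a finite three-valent graph all of whose cycles have at least $b$ lines \cite{ES}. We may take it to be 1PI by passing to a component of its bipartite double cover, since a three-valent bipartite graph has no bridge. Let $Q$ be such a graph with $b\geq6L_0c_2/c_1$. It has $L$ loops and $3(L-1)$ lines. Take one variable for each line, one coupling for each vertex, and
\[
S=\frac12\sum_eM_e\phi_e^2+\sum_x\lambda_x\prod_{e\ni x}\phi_e .
\]
Only $Q$ contributes to the coefficient of $\prod_x\lambda_x$ at $\phi=0$. In the effective action this coefficient is $-\hbar^L\prod_eM_e^{-1}$, the Laplace transform of a non-zero constant density in the $a_e$.

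In the iterative solution of (\ref{finite}) the same coefficient is a finite sum over the ways of building $Q$ by nested insertions. The $j$th insertion is made at a scale $s_j$ and supplies $E_j\geq1$ lines of $Q$, with total length between $c_1s_j$ and $c_2s_j$. It contributes a measure of total variation at most a constant times $s_j^{E_j-1}ds_j$. The coefficient is thus the Laplace transform of a measure of polynomial growth. Agreement for all $M_e>0$ would force this measure to be the constant density.

But the measure vanishes on the cube $1<a_e<2$. An innermost insertion contains a cycle of $Q$, so on this cube it has $c_2s_j>b$. The insertions which contain it are made at larger $s$. Every insertion therefore supplies a length greater than $c_1b/c_2\geq6L_0$. There are at least $L/L_0$ insertions, so the total length exceeds $6L$. On the cube it is less than $6(L-1)$. This contradiction completes the proof\footnote{The statement concerns the class (\ref{finite}). It says nothing about kernels with unbounded support, or about flows with tree terms such as the background independent equation of \cite{Falls}.}.

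\subsection{Gauge fields and gravity}

For scalar matter in an external metric or gauge field the derivation applies as it stands. We absorb $g^{1/4}$ into $\phi$, and treat $g_{\mu\nu}-\delta_{\mu\nu}$ and $A_\mu$ as external fields in $W$. Gauge transformations and diffeomorphisms preserve the metric used to contract indices, so each term of (\ref{exact}) is invariant. The equation then gives the exact matter contribution to the running of all gravitational couplings, in terms of a single metric.

If the gauge field or the metric fluctuates, we apply (\ref{exact}) to the gauge fixed action. The ghosts are included among the fields and the contractions carry the usual Grassmann signs, which does not affect (\ref{comp}) or (\ref{master}). In Feynman or de Donder gauge the field space metric can be chosen so that $K$ is $-\partial^2$ times the identity, with the cosmological term placed in $W$ as a formal parameter. The estimate of section \ref{sec:review} then holds unchanged.

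In this case, however, the action also depends on the reference field used in the gauge condition and, for gravity, in the field space metric. Equation (\ref{exact}) is exact with that field held fixed. We have not shown that it may be identified with the dynamical field before the Hessian is taken, as is done in \cite{deAlwis}, and we have not analysed the BRST identities at finite $\Lambda$.

\section{The beta function equations}

\subsection{General considerations}

Take $K=-\partial^2$ and measure fields and momenta in units of $\Lambda$. The only scale in (\ref{exact}) is $\Lambda$, so it becomes an autonomous system $\Lambda\,dg/d\Lambda=\beta(g)$ for the dimensionless vertices $g$. For the same reason $\F_{\omega_s\gamma_s}$ becomes a $\Lambda$ independent invertible change of variables $g^{\rm w}=f(g)$. By section \ref{sec:wett},
\begin{equation}
\beta^{\rm w}(f(g))=\frac{\partial f}{\partial g}\cdot\beta(g),\label{conj}
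\end{equation}
where $\beta^{\rm w}$ is the beta function of the Wetterich equation.

To include an anomalous dimension, choose $K=-Z\partial^2$ with a running $Z$ and put $\Lambda^2=Zk^2$. This is allowed because (\ref{wett}) holds for varying $K$. Then $R=Zp^2/(e^{p^2/k^2}-1)$ is the standard exponential regulator, and in terms of $Z^{1/2}\phi$ and in units of $k$ the map is the same $f$. Stationary solutions correspond to stationary solutions with the same $Z$, and their stability matrices are similar. The two equations therefore have the same universal quantities at every order of perturbation theory.

The new terms are easy to project on a truncation. For one scalar in four dimensions with $I_\Lambda=\int[\frac12(\partial\phi)^2+V]$, and with $h=\hbar/16\pi^2$, (\ref{two}) gives
\begin{equation}
\Lambda\frac{\partial V}{\partial\Lambda}=h\Lambda^4e^{-V''/\Lambda^2}+h^2\Lambda^2V'''^2\int_{1/2}^1dx\int_x^1dt\,\frac{e^{-(1+t)V''/\Lambda^2}}{[x(1-x)+t]^2}+O(h^3).
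\end{equation}
Universal coefficients, however, require the full momentum dependence of the vertices, which we keep in what follows.

\subsection{The two-loop beta functions}

Let $d=4$ and $S=\int[\frac12(\partial\phi_i)^2+V+\delta V]$, with $V$ a homogeneous quartic. Subscripts on $V$ denote derivatives. The mass term $\delta V=-\frac{h}{2s_0}V_{ii}+O(h^2)$ keeps the theory critical. Write $M=(V_{ij})$, $\delta M=(\delta V_{ij})$, $\tau=\ln(s/s_0)$ and $\Delta=a_1a_2+a_2a_3+a_3a_1$. For constant fields both (\ref{def}) and the solution (\ref{mono}) of the uncorrected flow take the form
\begin{align*}
V_s={}&V+\delta V-\frac h2\int_{s_0}^s\frac{da}{a^3}\,{\rm tr}\,e^{-a(M+\delta M)}+\frac{h^2}{8}V_{ijkl}T_{ij}T_{kl}\\
&-\frac{h^2}{12}V_{ijk}V_{lmn}\int_\Omega\frac{d^3a}{\Delta^2}(e^{-a_1M})_{il}(e^{-a_2M})_{jm}(e^{-a_3M})_{kn}+O(h^3),
\end{align*}
where $T=\int_{s_0}^sda\,a^{-2}e^{-aM}$. They differ only in the region $\Omega$.

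Let $a_3$ be the longest line, and put $a=\ell\,(x,1-x,t)$ and $y=x(1-x)$, so that $\Delta=\ell^2(y+t)$. Then $\Omega$ consists of three copies of $s_0<\ell<s$, $0<x<1$, $t_0<t<s/\ell$, with
\[
t_0=\max(x,1-x)\ \ \hbox{for (\ref{exact})},\qquad t_0=1\ \ \hbox{for (\ref{PT})}.
\]
With $X=V_{ij}V_{ikl}V_{jkl}$ and $Y=V_{ijkl}V_{ij}V_{kl}$, the quartic part of $V_s$ is
\[
U=V-\frac{h\tau}{4}V_{ij}V_{ij}+\frac{h^2\tau^2}{8}Y-\frac{h^2}{8}(1-e^{-\tau})V_{iikl}V_{km}V_{ml}+\frac{h^2}{12}X\int_\Omega d^3a\,\frac{a_1+a_2+a_3}{\Delta^2}.
\]
An external momentum $p$ flowing through the three-line graph gives a factor $e^{-p^2a_1a_2a_3/\Delta}$, so the kinetic term has the coefficient
\[
Z_{ij}=\delta_{ij}+\frac{h^2}{6}V_{iklm}V_{jklm}\int_\Omega d^3a\,\frac{a_1a_2a_3}{\Delta^3}.
\]
Up to terms of order $e^{-\tau}$, the $\tau$ derivatives of these two integrals are
\begin{equation}
3\int_0^1dx\int_{t_0}^{e^\tau}dt\,\frac{1+t}{(y+t)^2}=3(\tau+\kappa),\qquad
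3\int_0^1dx\int_{t_0}^{e^\tau}dt\,\frac{yt}{(y+t)^3}=\frac r2,\label{ints}
\end{equation}
where
\[
\kappa=\int_0^1dx\Big[\frac{1-y}{y+t_0}-\ln(y+t_0)\Big],\qquad r=3\int_0^1dx\Big[1-\frac{t_0^2}{(y+t_0)^2}\Big].
\]
Now $\Lambda\,d/d\Lambda=-2\,d/d\tau$, and $U_{ij}U_{ij}=V_{ij}V_{ij}-h\tau(X+Y)+O(h^2)$. The explicit $\tau$ dependence cancels, and for $\Lambda\ll\Lambda_0$ we get
\[
\Lambda\frac{dU}{d\Lambda}=\frac h2U_{ij}U_{ij}-\frac{\kappa h^2}{2}U_{ij}U_{ikl}U_{jkl}+O(h^3).
\]
For the $O(N)$ model put $U=\frac\lambda{4!}(\phi^2)^2$, $g=h\lambda/Z^2$ and $\eta=-d\ln Z/d\ln\Lambda$. To this order,
\begin{equation}
\eta=r\,\frac{N+2}{18}g^2,\qquad\beta(g)=\frac{N+8}{3}g^2-\frac{2\kappa(5N+22)-r(N+2)}{9}g^3.\label{beta}
\end{equation}

For the exact equation let $z=\min(x,1-x)$. Then $y+t_0=1-z^2$ and $t_0/(y+t_0)=1/(1+z)$, so that
\[
\kappa=2\Big[z+(\tfrac12-z)\ln(1-z^2)\Big]_0^{1/2}=1,\qquad r=3-6\int_0^{1/2}\frac{dz}{(1+z)^2}=1.
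\]
This gives the standard results \cite{ZJ}, $\eta=(N+2)g^2/18$ and a two-loop coefficient $-(3N+14)/3$.

For the uncorrected flow we need
\[
J\equiv\int_0^1\frac{dx}{1+y}=\frac4{\sqrt5}\ln\frac{1+\sqrt5}{2},\quad\int_0^1\frac{dx}{(1+y)^2}=\frac{2+2J}{5},\quad\int_0^1dx\,\ln(1+y)=\frac{5J}{2}-2.
\]
These give
\begin{equation}
\kappa=1-\frac J2\approx0.5696,\qquad r=\frac{9-6J}{5}\approx0.7670.
\end{equation}
For $N=1$ we obtain $\eta\approx0.1278\,g^2$, the number found in \cite{Zappala}, and a two-loop coefficient $(13J-27)/5\approx-3.162$ in place of $-17/3$. Neither coefficient changes under $g\to g+cg^2$. At the Wilson--Fisher point in $4-\epsilon$ dimensions, (\ref{PT}) gives $r$ times the true leading value of $\eta$. So a field redefinition which generates (\ref{PT}), such as that of \cite{BLPV}, cannot preserve critical exponents\footnote{Neglecting the momentum which the outer loop feeds into the inner one, as in \cite{GRZ}, replaces $y+t$ by $t$ in the denominators of (\ref{ints}). With $t_0=1$ this also gives $\kappa=r=1$. It is a modification of (\ref{PT}), so there is no conflict with the values above.}.

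\section{Comments and conclusions}

We end with some remarks on the scope of these results.
\begin{enumerate}
\item Equation (\ref{exact}) is an exact Wilsonian flow of the kind proposed in \cite{deAlwis}. Its solution (\ref{def}) and its finite steps (\ref{step}) are explicit. The same functional serves as the action of the cutoff theory, by (\ref{inv}), and interpolates between $S$ and $\Gamma$.

\item Keeping the terms with $L\leq L_0$ gives $I_\Lambda$ correctly through order $\hbar^{L_0}$. Calculations based on (\ref{PT}) are thus the first step of a systematic approximation, and (\ref{two}) is the second. Section \ref{sec:trunc} shows that this sequence cannot terminate.

\item The sharp cutoff is not essential. Let $\nu$ be a probability measure on $[u_0,u_1]$ with $u_0>0$, and let $\tilde I_\Lambda=\int\nu(du)\,I_{\Lambda/\sqrt u}$. By (\ref{step}) this is the image of $I_{\Lambda/\sqrt{u_0}}$ under the map with the regular weight $\int\nu(du)\,\chi_{us}\gamma_{u_0s}$. That map is invertible, so $\tilde I_\Lambda$ also obeys a closed exact equation. Its first term is the smooth proper time flow $\hbar\int\nu(du)\,\Tr e^{-u\tilde I_\Lambda^{(2)}/\Lambda^2}$.

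\item Our proofs are order by order in $\hbar$. They do not show that the map $f$ exists at a strongly coupled fixed point, and they neither confirm nor exclude the gravitational fixed point found in \cite{deAlwis}.
\end{enumerate}

No small parameter suppresses the new terms at that fixed point. Evaluating the second term of (\ref{two}) in the Einstein--Hilbert truncation would give a first measure of their size. The other open problem is to remove the dependence on the reference metric which gauge fixing introduces.

\end{document}
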